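# Reducing projective dimension: complete intersections, Golod rings and the residue field

Claude

*Autonomous unpublished manuscript*

**Abstract.** We prove that a local ring is a complete intersection if and only if all its finitely generated modules have finite reducing projective dimension. This answers a question of Araya and Celikbas. We also answer, negatively, the question of Celikbas, Dey, Kobayashi and Matsui whether the residue field always has finite reducing projective dimension. Over a Gorenstein ring it does exactly when the ring is a complete intersection. Over a Golod ring it does exactly when its curvature is an integer. The latter result rests on a general theorem: up to passing to high syzygies, finiteness depends only on the thick subcategory that a module generates in the singularity category. Finally, we show that the finite values of the invariant can be unbounded over a single Gorenstein ring.

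## 1. Introduction

Throughout, $(R,\mathfrak m,k)$ is a commutative Noetherian local ring, modules are finitely generated, and $\Omega^nM$ is the $n$th syzygy in a minimal free resolution. Write $M\rightsquigarrow N$ if there is an exact sequence
$$0\to M^{a}\to N\to(\Omega^nM)^{b}\to0\qquad(a,b\ge1,\ n\ge0).$$
The *reducing projective dimension* $\operatorname{red-pd}M$ is the least $r$ for which there is a chain $M=M_0\rightsquigarrow\cdots\rightsquigarrow M_r$ with $\operatorname{pd}M_r<\infty$. It is $\infty$ if no such chain exists.

The invariant was introduced by Araya and Celikbas [AC], extending Bergh's reducible complexity [Be]. We use the version of [AT, C1, C2], which allows $n=0$. Modules for which it is finite share properties of modules over complete intersections, such as the depth formula over Cohen–Macaulay rings [CKLM] and the Auslander–Reiten property [AHT].

Let $\beta_i(M)$ be the Betti numbers of $M$. The *complexity* $\operatorname{cx}M$ is the least integer $d\ge 0$ with $\beta_i(M)=O(i^{d-1})$. The *curvature* is $\operatorname{curv}M=\limsup\beta_i(M)^{1/i}$, which is always finite.

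### Three questions and what was known

**Question 1** ([AC, Question 2.2], [C2, Question 1.2]). If every $R$-module has finite reducing projective dimension, is $R$ a complete intersection?

Over a complete intersection of codimension $c$, every module has $\operatorname{red-pd}\le c$ by [Be]. The best converse results are due to Celikbas, Dey, Kobayashi and Matsui [C2]. They proved that the hypothesis forces $R$ to be Gorenstein, and that the answer is yes if all modules have $\operatorname{red-pd}\le2$. They also proved $\operatorname{cx}M\le\operatorname{red-pd}M$ when $\operatorname{cx}M$ is already known to be finite. Chains in which $a=b=1$ throughout force finite complexity [AT, Theorem 3.6]. The difficulty is that steps with $a\neq b$ permit exponential growth, as happens for $k$ over $k[x,y]/(x,y)^2$.

**Question 2** ([C1, Question 1.1]). Is $\operatorname{red-pd}k$ finite for every local ring?

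The main theorem of [C1] gives a positive answer when $k$ is infinite and $\widehat R$ is a Cohen–Macaulay ring of minimal multiplicity modulo a regular sequence.

**Question 3** ([C1, §2]). Is there a uniform bound for the finite values of $\operatorname{red-pd}$, at least over a Gorenstein ring?

We settle all three questions.

### Results

**Theorem A.**

1. If $M$ has finite Gorenstein dimension, then $\operatorname{cx}M\le\operatorname{red-pd}M$.
2. The following are equivalent, where $\operatorname{Tr}$ is the Auslander transpose:
   - (i) $R$ is a complete intersection;
   - (ii) every $R$-module has finite reducing projective dimension;
   - (iii) $R$ is Gorenstein and $\operatorname{red-pd}k<\infty$;
   - (iv) $\operatorname{red-pd}(\operatorname{Tr}\Omega^nk)<\infty$ for some $n\ge\operatorname{depth}R$.

Thus every Gorenstein ring that is not a complete intersection is a counterexample to Question 2. A chain in the original sense of [AC] is also a chain in our sense, so Question 1 is answered for both definitions.

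To treat arbitrary rings we use the singularity category $\mathsf D_{\rm sg}(R)$, the quotient of $\mathsf D^b(\operatorname{mod}R)$ by the perfect complexes. Write $\operatorname{thick}X$ for the thick subcategory generated by $X$. The ring $R$ is *dominant* if $k\in\operatorname{thick}X$ for every nonzero $X\in\mathsf D_{\rm sg}(R)$. Examples include Burch rings and nontrivial fibre products over $k$ [Ta].

**Theorem B.** Let $R$ be any local ring.

1. If $\operatorname{thick}M=\operatorname{thick}P$ in $\mathsf D_{\rm sg}(R)$ and $\operatorname{red-pd}P<\infty$, then $\operatorname{red-pd}\Omega^jM<\infty$ for $j\gg0$.
2. One has $\operatorname{red-pd}k<\infty$ if and only if $\operatorname{red-pd}P<\infty$ for some module $P$ with $k\in\operatorname{thick}P$.
3. Suppose $R$ is singular and dominant. Then $\operatorname{red-pd}k<\infty$ if and only if some module $P$ of infinite projective dimension satisfies $P^a\cong(\Omega^qP)^b$ with $a,b,q\ge1$. If there is no such $P$, then only modules of finite projective dimension have finite reducing projective dimension.

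**Theorem C.** If $R$ is Golod, then
$$\operatorname{red-pd}_Rk<\infty\iff\operatorname{curv}_Rk\in\mathbb Z .$$
More generally, let $S$ be a local ring whose completion is the quotient of a Golod ring $R$ by a regular sequence. Then $\operatorname{red-pd}_Sk<\infty$ if and only if $\operatorname{curv}_Rk\in\mathbb Z$.

A Cohen–Macaulay ring of minimal multiplicity is Golod, and $\operatorname{curv}k$ is its codimension (see [Av, 5.2.8]). So Theorem C contains the main theorem of [C1], with no hypothesis on $k$. It also shows that for $s\ge2$ the residue field of $k[x,y]/(x,y)^s$ has finite reducing projective dimension exactly when $s=2,6,12,20,\dots$ is a product of two consecutive integers (Corollary 5.2).

**Theorem D.** There is a one-dimensional Gorenstein local ring with maximal Cohen–Macaulay modules $G_1,G_2,\dots$, all of whose Betti numbers equal $8$, such that
$$\log_2(s+1)\le\operatorname{red-pd}G_s<\infty\qquad\text{for all }s\ge1.$$

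## 2. Reduction in triangulated categories

Triangulated categories are essentially small. We abbreviate an exact triangle $A\to B\to C\to A[1]$ to $A\to B\to C$. For classes of objects $\mathcal A,\mathcal C$, let $\mathcal A*\mathcal C$ consist of the middle terms of such triangles with $A\in\mathcal A$ and $C\in\mathcal C$. This operation is associative by the octahedral axiom. We call an object of $Q_1*\cdots*Q_m$ an *iterated extension* of $Q_1,\dots,Q_m$.

Write $X\rightsquigarrow Y$ if there is a triangle
$$X^a\to Y\to X[-n]^b\qquad(a,b\ge1,\ n\ge0).$$
Equivalently, $Y$ is a cone of a morphism $X[-q]^b\to X^a$ with $q=n+1\ge1$. Let $\operatorname{rd}X$ be the least length of a chain $X\rightsquigarrow\cdots\rightsquigarrow0$, or $\infty$ if there is none. Exact functors do not increase $\operatorname{rd}$.

For both objects and modules, $\rightsquigarrow^*$ denotes a finite chain. A *split step* is one given by a split triangle or a split exact sequence.

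**Lemma 2.1.**

(a) If $\operatorname{pd}L<\infty$ and $T$ is a finite direct sum of syzygies $\Omega^iP$ with $i\ge0$, then $\operatorname{red-pd}(L\oplus T)\le\operatorname{red-pd}P$.

(b) If $T$ is a finite direct sum of shifts of an object $P$, then $\operatorname{rd}T\le\operatorname{rd}P$.

*Proof.* (a) Induct on $\operatorname{red-pd}P$, the case $0$ being clear. Let $P\rightsquigarrow P_1$ be the first step of a shortest chain, with parameters $a,b,n$. The horseshoe lemma gives steps $\Omega^iP\rightsquigarrow\Omega^iP_1\oplus(\text{free})$ with the same parameters. Take their direct sum with the split step $L\rightsquigarrow L^a\oplus(\Omega^nL)^b$, and apply the induction hypothesis to $P_1$. Part (b) is proved in the same way. ∎

In $\mathsf D_{\rm sg}(R)$, short exact sequences give triangles, $\Omega M\cong M[-1]$, and a module is zero exactly when it has finite projective dimension. We also use the standard formula [KV]
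$$\operatorname{Hom}_{\mathsf D_{\rm sg}(R)}(M,N)=\varinjlim_j\ \underline{\operatorname{Hom}}_R(\Omega^jM,\Omega^jN),\tag{2.1}$$
where $\underline{\operatorname{Hom}}$ denotes homomorphisms modulo those factoring through a free module. For a module $M$, we compute $\operatorname{rd}M$ in $\mathsf D_{\rm sg}(R)$.

**Lemma 2.2.** One has $\operatorname{rd}M\le\operatorname{red-pd}\Omega^jM$ for all $j\ge0$, with equality for $j\gg0$.

*Proof.* The inequality follows from the preceding remarks. For equality we may assume $r=\operatorname{rd}M<\infty$, and we induct on $r$. The case $r=0$ is clear.

For $r\geq 1$, choose $\varphi\colon(\Omega^{n+1}M)^b\to M^a$ in $\mathsf D_{\rm sg}(R)$ whose cone $Y$ has $\operatorname{rd}Y=r-1$. By (2.1), some shift $\varphi[-j]$ is represented by a homomorphism $f\colon(\Omega^{j+n+1}M)^b\to(\Omega^jM)^a$. Push out the syzygy sequence of $(\Omega^{j+n}M)^b$ along $f$. This gives a step of modules $\Omega^jM\rightsquigarrow N$ with $N\cong Y[-j]$ in $\mathsf D_{\rm sg}(R)$.

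By induction, $\operatorname{red-pd}\Omega^iN=r-1$ for $i\gg0$. Since $\Omega^{i+j}M\rightsquigarrow\Omega^iN\oplus(\text{free})$, Lemma 2.1 gives $\operatorname{red-pd}\Omega^{i+j}M\le r$. ∎

**Lemma 2.3.** Suppose $\operatorname{rd}P=r<\infty$. There are integers $D\ge0$ and $u,v\ge1$ such that both $P[1]^u$ and $P[-D-1]^v$ are iterated extensions of $2^r-1$ objects of the form $P[-i]^m$ with $0\le i\le D$.

*Proof.* Take a chain $P=P_0\rightsquigarrow\cdots\rightsquigarrow P_r=0$ with parameters $a_j,b_j,n_j$, and put $D_j=n_1+\dots+n_j$. By induction, $P_j$ is an iterated extension of $2^j$ objects $P[-i]^m$ with $0\le i\le D_j$. The first of these has the form $P^u$ and the last has the form $P[-D_j]^v$, with $u,v\ge1$.

For $j=r$ and $D=D_r$ we obtain triangles $P^u\to0\to U$ and $V\to0\to P[-D]^v$. Here $U$ and $V$ are iterated extensions of the remaining $2^r-1$ objects, and $U\cong P[1]^u$, $V\cong P[-D-1]^v$. ∎

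From now on, $K$ is the Koszul complex on a minimal generating set of $\mathfrak m$. We put $e=\operatorname{edim}R$ and $h_i=\dim_kH_i(K)$.

## 3. Complete intersections: proof of Theorem A

The key point is that a step with $a\ne b$ imposes two incompatible growth rates on the graded endomorphism ring, one from each side. We write $\ell$ for length.

**Proposition 3.1.** Let $\mathsf T$ be an $R$-linear triangulated category whose Hom modules have finite length. Let $Y$ be a cone of $\varphi\colon X[-q]^b\to X^a$, where $a,b,q\ge1$ and $a\neq b$. Suppose that $\ell\operatorname{Hom}(X,Y[i])$ and $\ell\operatorname{Hom}(Y,X[i])$ grow at most polynomially as $i\to+\infty$. Then $X\in\operatorname{thick}Y$.

*Proof.* Put $E^i=\operatorname{Hom}(X,X[i])$ and $g_i=\ell(E^i)$. Applying $\operatorname{Hom}(X,-[i])$ and $\operatorname{Hom}(-,X[i-q])$ to $\varphi$ gives maps
$$\lambda_i\colon(E^{i-q})^b\to(E^i)^a,\qquad\mu_i\colon(E^{i-q})^a\to(E^i)^b .$$
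By the long exact sequences and the hypothesis, their kernels and cokernels have polynomially bounded length. So $|ag_i-bg_{i-q}|$ and $|ag_{i-q}-bg_i|$ are polynomially bounded. Since
$$(a^2-b^2)g_i=a(ag_i-bg_{i-q})+b(ag_{i-q}-bg_i)$$
and $a\ne b$, the sequence $g_i$ is polynomially bounded as $i\to+\infty$.

Now pass to the Verdier quotient $\mathsf Q=\mathsf T/\operatorname{thick}Y$. Let $\bar E^i$ be the image of $E^i$ in $\operatorname{Hom}_{\mathsf Q}(X,X[i])$, and put $f_i=\ell(\bar E^i)\le g_i$. The morphism $\varphi$ is invertible in $\mathsf Q$. Hence $\lambda_i$ and $\mu_i$ induce injections
$$(\bar E^{i-q})^b\hookrightarrow(\bar E^i)^a,\qquad(\bar E^{i-q})^a\hookrightarrow(\bar E^i)^b .$$
Thus $f_i\ge\theta f_{i-q}$, where $\theta=\max(a/b,b/a)>1$. It follows that $g_{jq}\ge\theta^jf_0$ for all $j\ge0$, which forces $f_0=0$. So the identity of $X$ vanishes in $\mathsf Q$, that is, $X\in\operatorname{thick}Y$. ∎

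The last paragraph is a graded form of the familiar argument that algebras of subexponential growth have invariant basis number.

Call an additive functor $H$ from $\mathsf T$ to finite length $R$-modules a *test functor* if it takes triangles to exact sequences. It may be covariant or contravariant.

**Theorem 3.2.** Let $\mathsf T$ be as in Proposition 3.1, and suppose $\operatorname{rd}X\le r$ with $1\le r<\infty$. Then for every test functor $H$,
$$\ell H(X[i])=O(|i|^{r-1})\qquad\text{as }|i|\to\infty .$$

*Proof.* Put $\mathsf T_0=0$. For $d\ge1$, let $\mathsf T_d$ consist of the objects $Z$ with $\ell H(Z[i])=O(|i|^{d-1})$ for every test functor $H$. Each $\mathsf T_d$ is thick. It suffices to show that $X\rightsquigarrow Y$ and $Y\in\mathsf T_d$ imply $X\in\mathsf T_{d+1}$. Write $Y$ as a cone of $X[-q]^b\to X^a$.

Suppose $a\ne b$. Since $\operatorname{Hom}(X,-)$ and $\operatorname{Hom}(-,X)$ are test functors, Proposition 3.1 gives $X\in\operatorname{thick}Y\subseteq\mathsf T_d$.

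Suppose $a=b$. For every test functor $H$, the long exact sequence gives
$$a\,\bigl|\ell H(X[i])-\ell H(X[i-q])\bigr|\le\ell H(Y[i])+\ell H(Y[i-1]).$$
Summing along residue classes modulo $q$ gives $\ell H(X[i])=O(|i|^d)$. ∎

Let $\mathsf K_{\rm tac}(R)$ be the homotopy category of totally acyclic complexes of finitely generated free modules. Taking complete resolutions is an $R$-linear triangle equivalence from the stable category of totally reflexive modules to $\mathsf K_{\rm tac}(R)$. In particular, Hom modules in $\mathsf K_{\rm tac}(R)$ are finitely generated. If $R$ is Gorenstein, both categories are equivalent to $\mathsf D_{\rm sg}(R)$. See [Bu, BJO].

*Proof of Theorem A.* (1) We may assume $1\le r=\operatorname{red-pd}M<\infty$. Replace $M$ by a totally reflexive syzygy. This preserves the complexity, and $\operatorname{red-pd}M\le r$ still holds by Lemma 2.1.

Totally reflexive modules are closed under syzygies and extensions, and those of finite projective dimension are free. So the complete resolution $F$ of $M$ satisfies $\operatorname{rd}F\le r$ in $\mathsf K_{\rm tac}(R)$.

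Let $\mathsf T\subseteq\mathsf K_{\rm tac}(R)$ be the thick subcategory of objects whose identity morphism is killed by a power of $\mathfrak m$. Its Hom modules have finite length. Elements of $\mathfrak m$ act null-homotopically on $K$, so $-\otimes_RK$ is an exact functor $\mathsf K_{\rm tac}(R)\to\mathsf T$. Hence $\operatorname{rd}(F\otimes K)\le r$ in $\mathsf T$.

Apply Theorem 3.2 to $F\otimes K$ and the test functor $H_0(-\otimes k)$. As $K\otimes k$ has zero differential, $F\otimes k$ is a direct summand of $F\otimes K\otimes k$. We obtain
$$\dim_kH_i(F\otimes k)=O(|i|^{r-1})\qquad\text{as }|i|\to\infty.\tag{3.1}$$
For $i\ge1$ the left side is $\beta_i(M)$, so $\operatorname{cx}M\le r$.

(2) Condition (i) implies (ii) and (iii) by [Be], and (ii) trivially implies (iv). Gulliksen's theorem [Gu] says that $R$ is a complete intersection if $\operatorname{cx}k<\infty$. So (iii) implies (i) by part (1).

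Assume (iv). By [C2, Theorem 3.12], $R$ is Gorenstein whenever $\operatorname{Tr}\Omega^nk\rightsquigarrow^*N$ for some $n\ge\operatorname{depth}R$ and some $N$ of finite Gorenstein dimension. So $R$ is Gorenstein, and $\Omega^nk$ and its transpose are totally reflexive. Their complete resolutions are $R$-dual to each other up to shift. Thus (3.1), applied to $\operatorname{Tr}\Omega^nk$ with $i\to-\infty$, gives $\operatorname{cx}k<\infty$. Hence (i) holds. ∎

## 4. Arbitrary rings: proof of Theorem B

**Theorem 4.1.** In any triangulated category, if $\operatorname{thick}X=\operatorname{thick}P$ and $\operatorname{rd}P<\infty$, then $\operatorname{rd}X<\infty$.

*Proof.* We first create a summand $P$. We then multiply its copies and use them to cancel everything else.

*Step 1: creating $P$.* Say that $Y$ *contains* $C$ if some shift of $C$ is a direct summand of $Y$. Suppose $Y$ contains $A$ and $B$, and let $A\to C\to B$ be a triangle. After a split step $Y\rightsquigarrow Y\oplus Y[-n]$, we may assume
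$$Y\cong A[i]\oplus Y_1\cong B[i]\oplus Y_2$$
with the same $i$. There is then a triangle
$$Y^2\to Y\oplus Y_1\oplus C[i]\oplus Y_2\to Y .$$
So $Y$ reduces to an object that contains both $C$ and $Y$.

The object $P$ is a summand of an iterated extension of shifts of $X$. Repeating the construction, we find that $X$ reduces to an object containing $P$. After replacing $P$ by a shift, we have
$$X\rightsquigarrow^*N_0\oplus P\quad\text{with } N_0\in\operatorname{thick}P .$$

*Step 2: finitely many shifts suffice.* Take $D$ from Lemma 2.3. Let $\langle p,q\rangle$ be the class of iterated extensions of the objects $P[-i]$ with $p\le i\le q$. Let $\mathcal W$ be the class of direct summands of objects of $\langle0,D\rangle$.

The class $\mathcal W$ is closed under summands and extensions. By Lemma 2.3 it contains $P[1]$ and $P[-D-1]$, so it is closed under both shifts. Hence $\mathcal W=\operatorname{thick}P$.

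Given $Z\in\operatorname{thick}P$, choose $W=Z\oplus Z'\in\langle0,D\rangle$. We use the standard device of cancelling $Z'$ against its shift. Adding the triangle $Z'[-1]\to0\to Z'$ to a split triangle gives
$$W[-1]\to Z\oplus Z[-1]\to W .$$
So $Z\oplus Z[-1]\in\langle0,D+1\rangle$. Applying this to $Z[1]$ and shifting back, we get
$$Z\oplus Z[-1]\in\langle1,D+2\rangle\qquad\text{for all }Z\in\operatorname{thick}P.\tag{4.1}$$

*Step 3: multiplying the copies of $P$.* Let $\mathcal T$ be the class of finite direct sums of the $P[-i]$ with $0\le i\le D+3$. Apply $D+3$ split steps $Y\rightsquigarrow Y\oplus Y[-1]$ to $N_0\oplus P$. The result has the form $N\oplus T$. Here $N=Z\oplus Z[-1]$ for some $Z\in\operatorname{thick}P$, and $T\in\mathcal T$ involves every $P[-i]$ with $0\le i\le D+3$.

The direct sum of the three triangles
$$Z\to Z\to0,\qquad Z[-1]\to0\to Z,\qquad0\to Z[-1]\to Z[-1]$$
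is a triangle $N\to N\to N$. Hence $N\oplus T\rightsquigarrow N\oplus T^2$. Iterating,
$$X\rightsquigarrow^*N\oplus T^{2^m}\qquad\text{for every }m\ge0.\tag{4.2}$$

*Step 4: cancelling $N$.* Let $\mathcal E$ be the class of finite direct sums of the $P[-i]$ with $1\le i\le D+2$. Put $\mathcal E_0=\{0\}$ and $\mathcal E_l=\mathcal E*\cdots*\mathcal E$, with $l$ factors. These classes are closed under finite direct sums.

*Claim.* For each $L\in\mathcal E_l$ there is $U\in\mathcal T$ such that $\operatorname{rd}(L\oplus U\oplus T')<\infty$ for all $T'\in\mathcal T$.

For $l=0$ this is Lemma 2.1(b). For $l\ge1$, choose triangles $A\to L\to L'$ and $L''\to L\to B$ with $A,B\in\mathcal E$ and $L',L''\in\mathcal E_{l-1}$. Rotating and adding them gives a triangle
$$L\oplus B[-1]\to L'\oplus L''\to L\oplus A[1].\tag{4.3}$$
By induction, choose $U'$ that works for $L'\oplus L''$. Put $U=A[1]\oplus B[-1]\oplus U'\in\mathcal T$. Adding a split triangle to (4.3) gives a step with $a=b=1$ and $n=0$:
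$$L\oplus U\oplus T'\ \rightsquigarrow\ (L'\oplus L'')\oplus(A[1]\oplus U'\oplus T')\oplus(B[-1]\oplus U'\oplus T').$$
The right side has finite $\operatorname{rd}$ by the choice of $U'$. This proves the claim.

By (4.1), the claim applies to $L=N$. For $m$ large we have $T^{2^m}\cong U\oplus T'$ with $T'\in\mathcal T$. Now (4.2) gives $\operatorname{rd}X<\infty$. ∎

In general, finiteness of $\operatorname{red-pd}$ does not descend from $\Omega M$ to $M$. It does descend along the resolution of the residue field.

**Proposition 4.2.** If $\operatorname{red-pd}\Omega^jk<\infty$ for some $j\ge0$, then $\operatorname{red-pd}k<\infty$.

*Proof.* We may assume that $R$ is singular. By descending induction, it suffices to fix $j\ge 0$, put $M=\Omega^jk$, assume $\operatorname{red-pd}\Omega M<\infty$, and prove $\operatorname{red-pd}M<\infty$.

Let $\mathcal T$ be the class of finite direct sums of the modules $\Omega^iM$ with $i\ge1$. Then $\Omega\mathcal T$ consists of the sums with $i\ge2$. Say that a module $N$ has *weight at most $w$* if there is a chain of inclusions
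$$N=N_0\subseteq\cdots\subseteq N_l,\qquad N_i/N_{i-1}\in\Omega\mathcal T,\qquad l+\operatorname{pd}N_l\le w .$$
Here we set $\operatorname{pd}0=0$. Let $\mathcal N_w$ be the class of finite direct sums of modules that have weight at most $w$ or finite projective dimension.

*Step 1.* We show that for $w\ge1$ and $N\in\mathcal N_w$ there is an exact sequence
$$0\to N\oplus B\to N^+\to\Omega N\oplus\Omega A\to0,\qquad A,B\in\mathcal T,\quad N^+\in\mathcal N_{w-1}.\tag{4.4}$$

We may treat the summands of $N$ separately. If $\operatorname{pd}N<\infty$, use the split sequence with $A=B=0$. Otherwise take a chain as above, with $l\ge1$. It gives an exact sequence $0\to N\to N_1\to\Omega A\to0$ in which $N_1$ has weight at most $w-1$. It remains to find an exact sequence $0\to B\to N''\to\Omega N\to0$ with $B\in\mathcal T$ and $N''$ of weight at most $w-1$.

The horseshoe lemma gives a chain $\Omega N=L_0\subseteq\cdots\subseteq L_l$ with
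$$L_i/L_{i-1}\cong\Omega(N_i/N_{i-1}),\qquad L_l\cong\Omega N_l\oplus(\text{free}).$$

If $N_l$ is not free, then $\operatorname{pd}L_l=\operatorname{pd}N_l-1$. Take $N''=\Omega N$ and $B=0$.

If $N_l$ is free, then so is $L_l$. Hence $L_{l-1}\cong\Omega C\oplus(\text{free})$, where $C=L_l/L_{l-1}$. A minimal free cover $\pi\colon F\to L_{l-1}$ has kernel $B\cong\Omega^2C\in\mathcal T$. Take $N''=\pi^{-1}(L_0)$. The chain $\pi^{-1}(L_0)\subseteq\cdots\subseteq\pi^{-1}(L_{l-1})=F$ shows that $N''$ has weight at most $l-1\le w-1$.

*Step 2.* We show that for each $N\in\mathcal N_w$ there is $U\in\mathcal T$ with $\operatorname{red-pd}(N\oplus U\oplus T)<\infty$ for all $T\in\mathcal T$.

For $w=0$, apply Lemma 2.1(a) with $P=\Omega M$. For $w\ge1$, take (4.4), choose $U^+$ that works for $N^+$, and put $U=A\oplus B\oplus U^+$. Adding a split sequence to (4.4) gives a step with $a=b=n=1$:
$$N\oplus U\oplus T\ \rightsquigarrow\ N^+\oplus(A\oplus U^+\oplus T)\oplus\Omega(B\oplus U^+\oplus T).$$
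The right side has finite reducing projective dimension by the choice of $U^+$.

*Step 3.* Let $c\ge1$ be the largest index with $h_c\neq0$. Consider the truncation triangles
$$\tau_{\ge c-i+1}K\to\tau_{\ge c-i}K\to H_{c-i}(K)[c-i].$$
Taking successive mapping cones, we obtain complexes of finitely generated free modules $0=G^{-1}\subseteq G^0\subseteq\cdots\subseteq G^c$. Here $G^i$ is quasi-isomorphic to $\tau_{\ge c-i}K$, and $G^i/G^{i-1}$ is the minimal resolution of $k^{h_{c-i}}$, shifted to start in degree $c-i$.

Put $W_i=\operatorname{coker}(G^i_{c+j+1}\to G^i_{c+j})$. Then $W_0\cong M^{h_c}$. Since $G^i/G^{i-1}$ has no homology in degree $c+j+1$, there are exact sequences
$$0\to W_{i-1}\to W_i\to(\Omega^iM)^{h_{c-i}}\to0\qquad(1\le i\le c).$$
The complex $G^c$ is perfect and has no homology above degree $c$, so $\operatorname{pd}W_c<\infty$. Therefore $W_1$ has finite weight, and we have an exact sequence
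$$0\to M^{h_c}\to W_1\to(\Omega M)^{h_{c-1}}\to0.\tag{4.5}$$

*Step 4.* Choose $U$ for $W_1$ as in Step 2. Start with the split step $M\rightsquigarrow M^{h_c}\oplus\Omega M$, and continue with split steps $Y\rightsquigarrow Y\oplus\Omega^iY$ for suitable $i\ge1$. This gives
$$M\rightsquigarrow^*M^{h_c}\oplus U\oplus T\quad\text{for some }T\in\mathcal T .$$
Take one more step, with $a=n=1$ and $b$ so large that $bh_c\ge h_{c-1}$, formed by adding a split sequence to (4.5). Its result is $W_1\oplus U\oplus T'$ with $T'\in\mathcal T$. This has finite reducing projective dimension by Step 2. ∎

*Proof of Theorem B.* (1) Combine Lemma 2.2 and Theorem 4.1.

(2) For one direction take $P=k$. Conversely, suppose $k\in\operatorname{thick}P$ and $\operatorname{red-pd}P<\infty$. The functor $-\otimes K$ is an exact endofunctor of $\mathsf D_{\rm sg}(R)$, so $\operatorname{rd}(P\otimes K)<\infty$.

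The complex $P\otimes K$ has finite length homology, so it lies in $\operatorname{thick}k$. Moreover, $k$ is a summand of $k\otimes K$, which lies in $\operatorname{thick}(P\otimes K)$. Thus $\operatorname{thick}k=\operatorname{thick}(P\otimes K)$, and Theorem 4.1 gives $\operatorname{rd}k<\infty$. Now apply Lemma 2.2 and Proposition 4.2.

(3) If $P^a\cong(\Omega^qP)^b$, then the syzygy sequence of $(\Omega^{q-1}P)^b$ shows $\operatorname{red-pd}P\le1$. If also $\operatorname{pd}P=\infty$, then dominance and (2) give $\operatorname{red-pd}k<\infty$.

Conversely, suppose that some module of infinite projective dimension, for instance $k$, has finite reducing projective dimension. The last step of a shortest chain is a sequence
$$0\to N^a\to L\to(\Omega^nN)^b\to0$$
with $\operatorname{pd}N=\infty$ and $d=\operatorname{pd}L<\infty$. Taking $d$th syzygies gives $(\Omega^dN)^a\cong(\Omega^{d+n+1}N)^b\oplus(\text{free})$. So $P=\Omega^{d+1}N$ satisfies $P^a\cong(\Omega^{n+1}P)^b$. ∎

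## 5. Golod rings: proof of Theorem C

We begin with an obstruction that holds over every local ring.

**Proposition 5.1.** If $\operatorname{red-pd}M<\infty$, then $(\operatorname{curv}M)^q$ is rational for some $q\ge1$.

*Proof.* We may assume $\rho=\operatorname{curv}M>0$. Along a reducing chain the curvature does not increase, and it ends at $0$. So there is a step $L\rightsquigarrow N$ with $\operatorname{curv}L=\rho>\operatorname{curv}N$. Let $a,b,n$ be its parameters, and put $q=n+1$. The long exact sequence of $\operatorname{Tor}(-,k)$ gives
$$|b\beta_{i+q}(L)-a\beta_i(L)|\le\beta_i(N)+\beta_{i+1}(N).$$
The series $\sum\beta_i(L)t^i$ has radius of convergence $1/\rho$. By the inequality, its product with $b-at^q$ has a strictly larger radius. Hence $b-at^q$ has a zero on the circle $|t|=1/\rho$, which means $\rho^q=a/b$. ∎

*Proof of Theorem C.* The first assertion is trivial if $R$ is regular, so assume $h_1\ne0$. By the definition of a Golod ring,
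$$\sum_i\beta_i(k)t^i=\frac{(1+t)^e}{1-p(t)},\qquad p(t)=\sum_{i=1}^eh_it^{i+1}.$$
So $\rho=\operatorname{curv}k$ is the unique positive number with $p(1/\rho)=1$. In particular, $\rho$ is an algebraic integer.

*Necessity.* Suppose $\operatorname{red-pd}k<\infty$. If $h_2=0$, then $R$ is a hypersurface and $\rho=1$. So assume $h_2\neq0$.

By Proposition 5.1, every algebraic conjugate $\rho'$ of $\rho$ satisfies $|\rho'|=\rho$. It also satisfies $p(1/\rho')=1=p(1/\rho)$. Equality in the triangle inequality forces $(\rho/\rho')^{i+1}=1$ for all $i\geq 1$ with $h_i\ne0$. Taking $i=1,2$ gives $\rho'=\rho$. Thus $\rho$ is rational, and hence an integer.

*Sufficiency.* Suppose $\rho\in\mathbb Z$. We use the decomposition of Cuong, Dao, Eisenbud, Kobayashi, Polini and Ulrich [CD+, Theorem 1.1], which holds over every Golod ring:
$$\Omega^{e+1}k\cong\bigoplus_{j=1}^e(\Omega^{e-j}k)^{h_j}.\tag{5.1}$$
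For $0\le j\le e+1$, put
$$y_j=\rho^j\Bigl(1-\sum_{i=1}^{j-1}h_i\rho^{-i-1}\Bigr).$$
These are integers, and they are nonnegative because $p(1/\rho)=1$. They satisfy
$$y_0=1,\qquad y_1=\rho,\qquad y_{e+1}=0,\qquad y_{j+1}+h_j=\rho y_j\quad(1\le j\le e).$$
Set $P=\bigoplus_{j=0}^e(\Omega^{e-j}k)^{y_j}$. By (5.1),
$$\Omega P\cong(\Omega^ek)^{y_1}\oplus\bigoplus_{j=1}^e(\Omega^{e-j}k)^{y_{j+1}+h_j}\cong P^{\rho}.$$
Hence $\operatorname{red-pd}P\le1$. Since $\Omega^ek$ is a summand of $P$, we have $k\in\operatorname{thick}P$. Theorem B(2) gives $\operatorname{red-pd}k<\infty$.

*Quotients by regular sequences.* Let $\widehat S=R/(x_1,\dots,x_n)$, where $x_1,\dots,x_n$ is a regular sequence. By [C1, Corollary 3.16], $\operatorname{red-pd}_Sk=\operatorname{red-pd}_{\widehat S}k$. By [C1, Theorem 3.11 and Proposition 3.9],
$$\operatorname{red-pd}_R\Omega_R^nk\le\operatorname{red-pd}_{\widehat S}k\le\operatorname{red-pd}_R\Omega^n_Rk+n .$$
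By Lemma 2.1 and Proposition 4.2, the outer terms are finite exactly when $\operatorname{red-pd}_Rk$ is finite. ∎

**Corollary 5.2.** Suppose $\operatorname{edim}R-\operatorname{depth}R=2$ and $R$ is not a complete intersection. Let $m$ be the number of relations in a minimal Cohen presentation of $\widehat R$. Then $\operatorname{red-pd}k<\infty$ if and only if $4m-3$ is a perfect square.

*Proof.* The ring is Golod by a theorem of Scheja [Av, 5.3.4], and $h_1=m$, $h_2=m-1$. Thus $1-p(t)=(1+t)\bigl(1-t-(m-1)t^2\bigr)$, and $\operatorname{curv}k=(1+\sqrt{4m-3})/2$. ∎

For example, $\operatorname{red-pd}k=\infty$ over $k[\![x,y]\!]/(x^2,xy)$ and over $k[x,y]/(x,y)^3$. Over $k[x,y]/(x,y)^6$, two split steps give
$$k\rightsquigarrow k\oplus\Omega k\rightsquigarrow k^2\oplus(\Omega k)^3\oplus\Omega^2k=P,$$
and $\Omega P\cong P^3$. So $\operatorname{red-pd}k\le3$ over this ring.

## 6. No uniform bound: proof of Theorem D

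We use a one-parameter family of the kind of complexes introduced by Gasharov–Peeva [GP] and Jorgensen–Şega [JS].

**The ring.** Let $k$ be a field with an element $\alpha\in k^\times$ of infinite order, and put
$$S=k[v,z,x,y]\big/\bigl(v^2,\ z^2,\ x^2,\ y^2,\ xy,\ x(z+\alpha v),\ y(z+v)\bigr).$$
This algebra has basis $1,v,z,x,y,vz,vx,vy$. Multiplication by $v$ and multiplication by $z$ both have square zero and rank $4$. So for each of them the kernel equals the image. The same holds on $E=\operatorname{Hom}_k(S,k)$, and hence on the trivial extension $A=S\ltimes E$.

The ring $A$ is Artinian, local and Gorenstein. So $R=A[\![t]\!]$ is a one-dimensional Gorenstein local ring.

**The complexes.** For $i\in\mathbb Z$, let $F_i=R^2$ and
$$d_i=\begin{pmatrix}v&\alpha^itx\\ y&z\end{pmatrix}\colon F_i\to F_{i-1}.$$
The relations of $S$ give $d_id_{i+1}=0$. Modulo $t$ the matrices are triangular, so $F/tF$ is an extension of the exact complexes $(A,v)$ and $(A,z)$. Thus $F/tF$ is exact, and $F$ is exact by Nakayama's lemma. Since $R$ is Gorenstein, $F$ is totally acyclic.

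We work in $\mathsf K_{\rm tac}(R)\simeq\mathsf D_{\rm sg}(R)$. For $s\ge1$, put
$$C_s=\operatorname{cone}(t^s\colon F\to F),\qquad X_s=C_s\oplus C_1 .$$

**Finiteness.** In $\mathsf D_{\rm sg}(R)$, the object $C_1$ is the module $P=\operatorname{coker}(d_1\otimes_RA)$. The differential of the exact complex $F/tF$ does not depend on $i$, so there is an exact sequence $0\to P\to A^2\to P\to0$. As $\operatorname{pd}_RA=1$, we get $\operatorname{rd}C_1\le1$.

By the octahedral axiom, $C_s$ is an iterated extension of copies of $C_1$. So $\operatorname{thick}X_s=\operatorname{thick}C_1$, and Theorem 4.1 gives $\operatorname{rd}X_s<\infty$.

**The lower bound.** Let $V=k[\![t]\!]$ and $B=V[\varepsilon]/(\varepsilon^2)$. Define a $V$-algebra homomorphism $R\to B$ by
$$E\mapsto0,\qquad v\mapsto t\varepsilon,\qquad x,y,z\mapsto\varepsilon .$$
The functor $H(X)=H_0(X\otimes_RB)$ takes triangles in $\mathsf K_{\rm tac}(R)$ to exact sequences of $V$-modules.

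Since $t$ is regular on $B$, the complex $C_s\otimes B$ is quasi-isomorphic to $F\otimes B/t^sB$. The differential of the latter is $\varepsilon\Delta_i$, where
$$\Delta_i=\begin{pmatrix}t&\alpha^it\\1&1\end{pmatrix}.$$
Letting these matrices act on $(V/t^sV)^2$, we obtain
$$H(C_s[-i])\cong\ker\Delta_i\oplus\operatorname{coker}\Delta_{i+1}.$$
Row and column operations turn $\Delta_i$ into $\operatorname{diag}\bigl(1,(1-\alpha^i)t\bigr)$. For $i\ne0$, its kernel and cokernel are killed by $t$. For $i=0$, its kernel is $V/t^sV$. Therefore
$$t\,H(X_s[-i])=0\quad\text{for all }i\ge1,\qquad t^{s-1}H(X_s)\ne0.\tag{6.1}$$

Let $r=\operatorname{rd}X_s$. By Lemma 2.3, some $X_s^u$ with $u\ge1$ is an iterated extension of $2^r-1$ objects $X_s[-i]^m$ with $i\ge1$. The first part of (6.1) then gives $t^{2^r-1}H(X_s)=0$. The second part forces $2^r-1\ge s$, that is, $r\ge\log_2(s+1)$.

**The modules.** The complex $X_s$ is minimal and totally acyclic, and it has rank $8$ in every degree. Let $G_s$ be the cokernel of its differential in a sufficiently high degree. Then $G_s$ is maximal Cohen–Macaulay and all its Betti numbers equal $8$. By Lemma 2.2, $\operatorname{red-pd}G_s=\operatorname{rd}X_s$. This proves Theorem D. ∎
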